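\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\begin{center}
{\Large\textbf{Universal bounds on meson melting in the quark medium}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask how short the dissociation length of a heavy meson can be in a
holographic plasma. For every static, isotropic AdS$_5$ black brane
that obeys the null energy condition, we prove that it is at least the
$\mathcal N=4$ value at the temperature $T_*=T+\mu\rho/s$. The same
bound holds for the screening distance at every velocity and
orientation, and it is optimal. At $\mu=0$ this proves the conjecture
of Ewerz and Schade for strings coupled to the Einstein metric. We
extend the bound to dilaton couplings that grow towards the horizon,
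and for the Einstein metric we also give an upper bound. Among models
with a minimal Maxwell term and arbitrary neutral scalars, the
Reissner--Nordstr\"om brane is shown to have the shortest lengths at
given $T$ and $\rho/s^{2/3}$. Finally, we prove the decrease of the
dissociation length with chemical potential, flavor number and
Gauss--Bonnet coupling that had been found numerically.
\end{abstract}

\tableofcontents

\section{Introduction}

The matter formed in heavy ion collisions at RHIC and the LHC behaves
as a strongly coupled quark-gluon plasma, and the AdS/CFT
correspondence is one of the few tools that apply to it at nonzero
quark density (see the review \cite{review}). A classic signal of this
plasma is the melting of heavy mesons \cite{MS}. In the gravity dual a
heavy quark-antiquark pair is a string that hangs from the boundary
towards a black brane \cite{RTY,BISY}.

Two lengths describe the melting. The \emph{dissociation length} $r_d$
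is the separation at which the binding energy of a static pair
vanishes. The \emph{screening distance} $L_s(\eta,\theta)$ is the
largest separation at which a connecting string exists, for a pair
moving with rapidity $\eta$ and oriented at an angle $\theta$ to its
velocity \cite{LRW}. We write $L$ for either length. In the neutral
$\mathcal N=4$ plasma
\begin{equation}
L=\frac{\ell}{\pi T},\qquad \ell=\ell_d\ \text{ or }\ \ell_s(\eta,\theta),
\end{equation}
with $\ell_d/\pi\simeq0.24$ and, for a pair at rest,
$\ell_s/\pi\simeq0.28$ \cite{LRS}.

Park \cite{Park} studied $r_d$ in a quark medium whose plasma phase is
the Reissner--Nordstr\"om AdS (RNAdS) brane and whose hadronic phase is
thermal charged AdS (tcAdS). Bitaghsir Fadafan and Azimfard \cite{FA}
corrected the subtraction of the quark masses. They found numerically
that $r_d$ decreases with the chemical potential and the flavor number
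in both phases, and with the Gauss--Bonnet coupling in the plasma (see
also \cite{Fadafan}). A decrease with the chemical potential has since
been seen in other backgrounds, recently in \cite{CWZ,ZZ}. These
studies treat one model at a time.

The closest model-independent statement is due to Ewerz and Schade
\cite{ES1,ES2,Schade}. They conjectured that at $\mu=0$ the
$\mathcal N=4$ screening distance is a lower bound for holographic
plasmas of the same temperature, at all $\eta$ and $\theta$. They
checked this numerically in several families of models and
analytically to first order in the deformation of the metric. We know
of no general proof. Ewerz and Samberg \cite{ESam} then found that at
$\mu\neq0$ the RNAdS value at the same $T$ and $\mu$ is not a lower
bound, and suggested that a modified bound might exist.

In this paper we prove the conjecture, under the assumptions stated
next, and find its finite density form for both lengths. We consider a
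classical string in a static, isotropic, asymptotically AdS$_5$ black
brane of Einstein gravity whose matter obeys the null energy condition
(NEC). Let $s$ and $\rho$ be the entropy and charge densities, and let
$s_0(T)$ be the entropy density of the neutral ultraviolet conformal
theory. Our first result is
\begin{equation}\label{main1}
\frac{\ell}{\pi T_*}\ \le\ L\ \le\
\frac{\ell}{\pi T}\left(\frac{s_0(T_*)}{s}\right)^{1/4},
\qquad T_*=T+\frac{\mu\rho}{s}.
\end{equation}
Here $T_*$ is the enthalpy per unit entropy. For general matter it is
defined geometrically in section 2. Our second result concerns the
Einstein--Maxwell theory of \cite{Park,FA} with neutral scalars added,
for any scalar potential. For such a medium
\begin{equation}\label{main2}
L\ \ge\ L^{\rm RNAdS}\quad\text{at the same $T$ and the same $\rho/s^{2/3}$}.
\end{equation}
So no plasma in this class melts heavy mesons more easily than the one
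studied in \cite{FA}. In both formulas the string couples to the
Einstein metric. The lower bounds remain true with a dilaton factor
that does not decrease towards the horizon, provided it creates no
confining wall.

Section 2 describes the backgrounds and the strings. In section 3 we
derive two rules for comparing media, and in section 4 we use them to
prove \eqref{main1} and \eqref{main2}. In section 5 we return to the
backgrounds of \cite{FA} and prove the trends found there for static
mesons, for all values of the parameters. One calculation is left to
appendix A.

\section{The heavy meson in a general quark medium}

A static, planar and isotropic black brane can be written as
\begin{equation}\label{metric}
ds^2=b(z)^2\left(-f(z)\,dt^2+d\vec x^{\,2}+\frac{dz^2}{f(z)}\right),
\qquad 0<z\le z_+ ,
\end{equation}
with smooth $b$ and $f$. At the boundary $z=0$ we require $f\to1$,
$1/b\to0$ and $(1/b)'\to1/R$. The horizon $z_+$ is the first zero of
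$f$, and $T=-f'(z_+)/4\pi>0$. With $b_+=b(z_+)$ the entropy density is
$s=2\pi b_+^3/\kappa^2$, and $s_0(T)=2\pi(\pi RT)^3/\kappa^2$. Define
\begin{equation}
u=\frac{b_+}{b},\qquad \tau=-\frac{f'}{4\pi u^3}.
\end{equation}
The Ricci tensor of \eqref{metric} satisfies
\begin{equation}\label{ricci}
\mathcal R^z{}_z-\mathcal R^t{}_t=\frac{3f\,u''}{b^2u},\qquad
\mathcal R^x{}_x-\mathcal R^t{}_t=\frac{(b^3f')'}{2b^5}
=-\frac{2\pi b_+^3}{b^5}\,\tau' .
\end{equation}
By Einstein's equations, the NEC therefore gives
\begin{equation}\label{nec}
u''\ge0,\qquad \tau'\le0 .
\end{equation}
The first inequality is the one behind the holographic $c$-theorem
\cite{FGPW}. Since $\tau(z_+)=T$, the second gives
\begin{equation}
T\le\tau\le T_*,\qquad T_*\equiv\tau(0).
\end{equation}
We assume that $T_*$ is finite.

To identify $T_*$, consider the action
\begin{equation}\label{action}
S=\int d^5x\sqrt{-G}\left[\frac{1}{2\kappa^2}
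\Big(\mathcal R-\tfrac12(\partial\phi)^2-\mathcal V(\phi)\Big)
-\frac{Z(\phi)}{4g^2}F_{MN}F^{MN}\right],
\end{equation}
with any number of neutral scalars and $Z>0$. Take $A_t(0)=\mu$ and
$A_t(z_+)=0$.\footnote{Our $\mu$ is $2\pi^2$ times that of
\cite{Park,FA}. The product $\mu\rho$ does not depend on this choice.}
By Gauss's law $\rho=-ZbA_t'/g^2$ is constant. The second combination
in \eqref{ricci} equals $\kappa^2ZA_t'^2/(g^2b^4)$, so
$\tau'=\rho A_t'/s$. This is the familiar radial conservation law of
charged branes, and it gives
\begin{equation}\label{noether}
\tau=T+\frac{\rho A_t}{s},\qquad T_*=T+\frac{\mu\rho}{s}.
\end{equation}

We shall compare different media at equal values of $f$. We therefore
use $\sigma=1-f\in[0,1]$ as the radial coordinate, write a dot for
$d/d\sigma$, and set $U=u^4$. Then
\begin{equation}\label{dots}
\dot z=\frac{1}{4\pi\tau U^{3/4}},\qquad \dot U=\frac{u'}{\pi\tau}.
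\end{equation}
Both inequalities in \eqref{nec} make $\dot U$ grow. Hence
\emph{$U(\sigma)$ is increasing and convex, with $U(0)=0$ and
$U(1)=1$.} In particular $U/\sigma$ is nondecreasing, and
\begin{equation}\label{slope}
a\sigma\le U\le\sigma,\qquad
a\equiv\dot U(0)=\frac{b_+}{\pi RT_*}=\left(\frac{s}{s_0(T_*)}\right)^{1/3}.
\end{equation}

The RNAdS brane has $u=\zeta\equiv z/z_+$ and a charge parameter
$0\le k<2$:
\begin{equation}\label{RN}
\begin{gathered}
f=f_k\equiv1-(1+k)\zeta^4+k\zeta^6=(1-\zeta^2)(1+\zeta^2-k\zeta^4),\\
\tau=\frac{D}{2\pi z_+},\qquad D\equiv2+2k-3k\zeta^2,\qquad
T=\frac{2-k}{2\pi z_+}.
\end{gathered}
\end{equation}
For $k=0$ it is AdS-Schwarzschild, where $U=\sigma$ and $\tau=T$.

We now add the string. It couples to $J(z)$ times the metric
\eqref{metric}, where $J>0$ is a possible dilaton factor with
$J(0)=1$. We set $W=U/J^2$ and assume that $W/f$ has a positive
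derivative, which means that there is no confining wall outside the
horizon. This is automatic when $J=1$.

In the rest frame of the pair, let the plasma flow along $x_\parallel$
with $\gamma=\cosh\eta$. Up to a constant factor, the Nambu--Goto
Lagrangian of a stationary string is
\begin{equation}
\mathcal L=W^{-1/2}\sqrt{H\,x_\perp'^2+f\,x_\parallel'^2+H/f},\qquad
H=1-\gamma^2\sigma .
\end{equation}
Write the two conserved momenta as $c\,(\sin\psi,\cos\psi)$ with
$0\le\psi\le\pi/2$, and define
\begin{equation}
\chi(\sigma)=\frac{\sin^2\psi}{H}+\frac{\cos^2\psi}{f}.
\end{equation}
A U-shaped string has its tip at $\sigma_0<\gamma^{-2}$, where
$c^2W_0\chi_0=1$. The subscript $0$ denotes values at the tip. Solving
for $x_\perp'$ and $x_\parallel'$, we find the separation of the quarks,
\begin{equation}\label{sep}
(r_\perp,r_\parallel)=2\int_0^{\sigma_0}
\frac{\dot z\,W^{1/2}\,d\sigma}{\sqrt{W_0\chi_0-W\chi}}
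\left(\frac{\sin\psi}{\sqrt{Hf}},\ \cos\psi\sqrt{\frac{H}{f^3}}\right).
\end{equation}
The screening distance $L_s(\eta,\theta)$ is the supremum of the length
of this vector over all $(\sigma_0,\psi)$ for which it makes the angle
$\theta$ with the flow.\footnote{For $\theta=0$ there are also strings
with a cusp at $H=0$. Their separation grows with $c$ up to the limit
of the smooth strings, so they do not change the supremum.} The
advantage of the coordinate $\sigma$ is that $f$, $H$ and $\chi$ are
the same functions in every medium.

For a static pair the energy of a string is
$\int\sqrt{\cA^2dx^2+\cB^2dz^2}$, with $\cB=W^{-1/2}$ and
$\cA=\sqrt f\,\cB$. We subtract two straight strings that end at
$z_1=z_+$. The tip is at $\cA(z_0)=c$, and the separation and binding
energy are
\begin{equation}\label{static}
\begin{split}
r(c)&=2\int_0^{z_0}\frac{c\,\cB\,dz}{\cA\sqrt{\cA^2-c^2}},\\
V_b(c)&=2\int_0^{z_0}\cB\left(\frac{\cA}{\sqrt{\cA^2-c^2}}-1\right)dz
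-2\int_{z_0}^{z_1}\cB\,dz .
\end{split}
\end{equation}
The dissociation length $r_d$ is the largest separation at which
$V_b=0$. We use the standard Legendre transform
\begin{equation}\label{Omega}
\Omega(c)\equiv c\,r-V_b
=2\int_0^{z_0}\cB\left(1-\sqrt{1-c^2/\cA^2}\right)dz+2\int_{z_0}^{z_1}\cB\,dz .
\end{equation}
Differentiation gives
\begin{equation}\label{dOmega}
\frac{d\Omega}{dc}=r,\qquad \frac{dV_b}{dc}=c\,\frac{dr}{dc},\qquad
\frac{d}{dc}\frac{\Omega}{c}=\frac{V_b}{c^2}.
\end{equation}
So the zeros of $V_b$ are the critical points of $\Omega/c$, and at
each of them $r=\Omega/c$. As $c\to0$ we have $\Omega\to0$ and
$r=O(c\ln(1/c))$, because $f$ has a simple zero. As $c\to\infty$ we
have $\Omega=O(\sqrt c)$. Thus $\Omega/c$ vanishes at both ends, its
maximum is a critical point, and
\begin{equation}\label{rdmax}
r_d=\max_c\frac{\Omega(c)}{c}.
\end{equation}

\section{Comparing the melting in two media}

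In this section we compare two media, one of which is marked with a
bar. All functions are compared at equal $\sigma$.

Strings with equal $(\sigma_0,\psi)$ in the two media generally have
different angles $\theta$. We first show that this does not matter.
Write
\begin{equation}
W_0\chi_0-W\chi=X_\perp\sin^2\psi+X_\parallel\cos^2\psi ,
\end{equation}
where $X_\perp=W_0/H_0-W/H$ and $X_\parallel=W_0/f_0-W/f$. Both are
positive for $\sigma<\sigma_0$, since $W/f$ increases and $f/H$ does not
decrease. The two integrands in \eqref{sep} depend on $\psi$ only
through $(X_\perp+X_\parallel\cot^2\psi)^{-1/2}$ and
$(X_\parallel+X_\perp\tan^2\psi)^{-1/2}$. As $\psi$ runs from $0$ to
$\pi/2$ at fixed $\sigma_0$, therefore, $r_\perp$ increases
continuously from zero and $r_\parallel$ decreases continuously to
zero. Each angle $\theta$ occurs exactly once.

Suppose that both components of $(r_\perp,r_\parallel)$ are at least
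those of $d\,(\sin\theta,\cos\theta)$. Change $\psi$ until the angle is
$\theta$. One of the components does not decrease in this process, so
the new string has length at least $d$. (For $\theta=0$ or $\pi/2$ use
the nonzero component.) Consequently, \emph{an inequality between two
media that holds for both components of \eqref{sep}, at all equal
$(\sigma_0,\psi)$, also holds for $L_s(\eta,\theta)$ at every angle.}

We can now prove the following two rules.
\begin{itemize}
\item \textbf{Rule I.} If $W/\bar W$ is nondecreasing and
$\dot z\le K\dot{\bar z}$ for a constant $K$, then $L\le K\bar L$.
\item \textbf{Rule II.} Let $J=\bar J=1$, and let the barred medium be
RNAdS with $0\le k<2$. If $\dot U/\dot{\bar U}$ is nondecreasing and
\begin{equation}\label{ratio}
\frac{\tau\,U^{1/4}}{\bar\tau\,\bar U^{1/4}}\le1,
\end{equation}
then $L\ge\bar L$. If the ratio, continued to $\sigma=0$, is less than
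one for $0\le\sigma<1$, then $L>\bar L$.
\end{itemize}

Consider Rule I. The integrand of \eqref{sep} depends on the medium
through $\dot z\,(\chi_0W_0/W-\chi)^{-1/2}$, and
$W_0/W\ge\bar W_0/\bar W$ for $\sigma<\sigma_0$. This proves the rule
for $L_s$. For $r_d$ we write \eqref{Omega} as
\begin{equation}\label{omega}
\frac{\Omega}{c}=2\int_0^1\frac{\dot z\,d\sigma}{\sqrt f}\,\omega(y),
\qquad y=\frac c\cA=\sqrt{\frac{Wf_0}{W_0f}},
\end{equation}
where $\omega(y)=y/(1+\sqrt{1-y^2})$ for $y\le1$ and $\omega(y)=1/y$
for $y\ge1$. The function $\omega$ increases up to $\omega(1)=1$ and
then decreases. At equal $\sigma_0$ we have $y\le\bar y\le1$ for
$\sigma<\sigma_0$, and $y\ge\bar y\ge1$ for $\sigma>\sigma_0$. So
$\omega(y)\le\omega(\bar y)$ everywhere, and \eqref{rdmax} gives
$r_d\le K\bar r_d$.

In Rule II, the first hypothesis says that $U$ is a convex function of
$\bar U$. Its graph joins $(0,0)$ to $(1,1)$, so the chord slopes
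\begin{equation}\label{chords}
\frac{U}{\bar U}\le1\qquad\text{and}\qquad\frac{1-U}{1-\bar U}\ge1
\end{equation}
are nondecreasing in $\sigma$. Now factorize
\begin{equation}
(\bar U-U)\,\chi=\left(\frac{1-U}{1-\bar U}-1\right)
\left(\frac{1-\bar U}{1-\sigma}\right)
\left(\frac fH\sin^2\psi+\cos^2\psi\right).
\end{equation}
All three factors are nonnegative and nondecreasing, the second because
$\bar U(\sigma)$ is convex. Therefore
\begin{equation}
U_0\chi_0-U\chi\ \le\ \bar U_0\chi_0-\bar U\chi\qquad(\sigma<\sigma_0).
\end{equation}
The numerator in \eqref{sep} is $\dot zU^{1/2}=1/(4\pi\tau U^{1/4})$,
which by \eqref{ratio} is at least its barred value. We conclude that
\begin{equation}\label{tipwise}
r_\perp\ge\bar r_\perp,\qquad r_\parallel\ge\bar r_\parallel
\qquad\text{at equal }(\sigma_0,\psi),
\end{equation}
and hence $L_s\ge\bar L_s$.

The dissociation length needs one more step, because static strings
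with equal tips have different momenta in the two media:
\begin{equation}
c=\Lambda\,\bar c,\qquad \Lambda=(\bar U_0/U_0)^{1/2}.
\end{equation}
Both $c$ and $\bar c$ decrease with $\sigma_0$. By \eqref{chords},
$\Lambda$ is a nondecreasing function of $\bar c$, and $\Lambda\to1$ as
$\bar c\to0$. In appendix A we show that for RNAdS the binding energy
$\bar V_b$ has a single zero $\bar c_d$ and is positive for
$0<\bar c<\bar c_d$. Let $c_d$ be the corresponding value of $c$, and put
$\Phi(\bar c)=\bar\Omega(\bar c)-\bar r_d\,\bar c$. This function
vanishes at $0$ and at $\bar c_d$. It obeys $\Phi'=\bar r-\bar r_d$ and
$\bar c\,\Phi'-\Phi=\bar V_b$. Using \eqref{dOmega} and
\eqref{tipwise}, and integrating by parts,
\begin{equation}\label{parts}
\begin{split}
\Omega(c_d)-\bar r_d\,c_d&=\int_0^{c_d}(r-\bar r_d)\,dc\\
&\ge\int_0^{\bar c_d}\Phi'\,(\Lambda+\bar c\,\Lambda')\,d\bar c
=\int_0^{\bar c_d}\bar V_b\,\Lambda'\,d\bar c\ \ge\ 0,
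\end{split}
\end{equation}
where primes denote $d/d\bar c$. By \eqref{rdmax},
$r_d\ge\Omega(c_d)/c_d\ge\bar r_d$.

Finally, let the ratio \eqref{ratio} be less than one on $[0,1)$. Then
the first inequality in \eqref{parts} is strict. For $\bar L_s$ only
tips with $\sigma_0\le\sigma_1$ matter, where $\sigma_1=\gamma^{-2}$
for a moving pair and $\sigma_1$ is the tip of the longest RNAdS string
for a static pair. In both cases $\sigma_1<1$. On $[0,\sigma_1]$ the
ratio is bounded by a constant less than one, so $L_s>\bar L_s$.

\section{Bounds on holographic melting}

We first prove \eqref{main1}, with $J=1$. Take as the barred medium
AdS-Schwarzschild at temperature $T_*$, so that $\bar U=\sigma$ and
$\bar\tau=T_*$. We have seen that $\dot U$ is nondecreasing,
$U\le\sigma$ and $\tau\le T_*$. Rule II then gives
\begin{equation}\label{lower}
L\ge\frac{\ell}{\pi T_*}.
\end{equation}
By convexity, either $U/\sigma<1$ on $[0,1)$, and the inequality is
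strict, or $U\equiv\sigma$. In the second case $u'=\pi\tau$, and
\eqref{nec} forces both sides to be constant. So equality holds only
for AdS-Schwarzschild. For $\mu=0$ we have $T_*=T$, and \eqref{lower}
with $L=L_s(\eta,\theta)$ is the inequality conjectured in
\cite{ES1,ES2}.

Next take AdS-Schwarzschild at temperature $T$ as the barred medium.
The ratio $U/\sigma$ is nondecreasing, and \eqref{dots} and
\eqref{slope} give $\dot z\le a^{-3/4}\dot{\bar z}$. By Rule I,
\begin{equation}\label{upper}
L\le a^{-3/4}\frac{\ell}{\pi T}
=\frac{\ell}{\pi T}\left(\frac{s_0(T_*)}{s}\right)^{1/4}.
\end{equation}
This completes the proof of \eqref{main1}. At $\mu=0$ the window is
narrow. A plasma with only half the conformal entropy has both lengths
within a factor $2^{1/4}\simeq1.19$ of their $\mathcal N=4$ values, at
all velocities and angles. This accounts for the insensitivity of the
screening distance to deformations that was seen numerically in the
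Einstein frame models of \cite{ES1}.

The bounds are approached in the following two limits.
\begin{itemize}
\item \emph{Charge effects confined near the horizon.} Fix any
$0<T<T_*$. Let $\tau=T_*$ for $\sigma\le1-\delta$, and let it fall
smoothly to $T$ at $\sigma=1$. Choose $\dot U\propto1/\tau$, so that
$u'$ is constant. These metrics obey \eqref{nec}, and $a\to1$ as
$\delta\to0$. Outside the layer $\sigma>1-\delta$, the pointwise
estimates in the proof of Rule I hold with $K=a^{-3/4}$, relative to
AdS-Schwarzschild at $T_*$. The layer contributes $O(\sqrt\delta)$ to
\eqref{omega}. For small $\delta$, moving strings do not reach it. A
static string with its tip in the layer has at most $a^{-3/4}T_*/T$
times the Schwarzschild separation, which tends to zero as
$\sigma_0\to1$. Hence $L\to\ell/\pi T_*$. Thus \eqref{lower} is the best
bound in terms of $T$ and $T_*$ that follows from the NEC.

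\item \emph{Large rapidity.} Only $\sigma<\gamma^{-2}$ is probed. Put
$a_1=\dot U(\gamma^{-2})$ and $T_1=\tau(\gamma^{-2})$, where $\tau$ is
taken as a function of $\sigma$. In this region $(a_1\sigma-U)\chi$ and
$(U-a\sigma)\chi$ are nonnegative and nondecreasing. Inserting this in
\eqref{sep} gives
\begin{equation}
a_1^{-3/4}\frac{\ell_s}{\pi T_*}\le L_s\le a^{-3/4}\frac{\ell_s}{\pi T_1}.
\end{equation}
As $\eta\to\infty$, $a_1\to a$ and $T_1\to T_*$. So at $\mu=0$ every
model saturates \eqref{upper} in this limit. The limiting length scales
as the enthalpy density to the power $-1/4$, in line with
\cite{LRW,CNO}.
\end{itemize}

Now let the dilaton factor $J$ be nondecreasing in $z$, as is the soft
wall factor $e^{m^2z^2}$. Compare the medium with $J=1$ (unbarred) to the
same geometry with the factor $J$ (barred). Then $W/\bar W=J^2$ and
$\dot z=\dot{\bar z}$, so by Rule I the dilaton can only increase $L$.
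Every lower bound for $J=1$ is therefore also valid with such a
dilaton. Some condition on $J$ is needed. If $J$ strictly decreases on
AdS-Schwarzschild, the same comparison in \eqref{omega} is reversed and
strict, and $r_d<\ell_d/\pi T$.

We turn to \eqref{main2}. Consider a solution of \eqref{action} with
$Z=1$ and $\rho\ne0$; the case $\rho=0$ is \eqref{lower}. Gauss's law
gives $A_t'=-g^2\rho\,u/b_+$. With \eqref{noether} and \eqref{dots},
\begin{equation}\label{tausq}
\frac{d\tau^2}{d\sigma}=-\frac{C}{\sqrt U},\qquad
C=\frac{g^2\rho^2}{2\pi s\,b_+}
=\frac{g^2}{(2\pi\kappa)^{2/3}}\,\frac{\rho^2}{s^{4/3}}.
\end{equation}
Define $Y=\tau^2\sqrt U/C$. Integrating \eqref{tausq} from the horizon
gives
\begin{equation}\label{Yint}
Y(\sigma)=Y(1)\sqrt{U(\sigma)}
+\int_\sigma^1\sqrt{\frac{U(\sigma)}{U(\sigma')}}\,d\sigma',
\qquad Y(1)=\frac{T^2}{C}.
\end{equation}
Also $-\dot\tau/\tau=1/(2Y)$, so \eqref{dots} and $u''\ge0$ give
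\begin{equation}\label{Ydiff}
\frac{d}{d\sigma}\ln\dot U\ \ge\ \frac{1}{2Y}.
\end{equation}
The RNAdS functions $U_k$ and $Y_k$ satisfy \eqref{Yint}, and
\eqref{Ydiff} with equality. From \eqref{RN},
\begin{equation}
Y_k=\frac{\zeta^2D^2}{6k},\qquad Y_k(1)=\frac{(2-k)^2}{6k}.
\end{equation}
The last expression falls from $\infty$ to $0$ on $0<k<2$. So there is
a unique $\bar k$ with $Y_{\bar k}(1)=Y(1)$. The RNAdS brane with
parameter $\bar k$ and temperature $T$ has the same $C$, and so the same
$|\rho|/s^{2/3}$, as our solution. We take it as the barred medium.

We claim that $Y\le Y_{\bar k}$, and prove it by continuity in $k$. The
functions $Y/\sqrt\sigma$ and $Y_k/\sqrt\sigma$ are continuous and
positive on $[0,1]$. The second is jointly continuous in $(k,\sigma)$
and diverges uniformly as $k\to0$. Hence there is a largest
$k\in(0,\bar k]$ for which $Y\le Y_k$ everywhere. For this $k$,
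\eqref{Ydiff} shows that $\dot U/\dot U_k$ is nondecreasing. As in
\eqref{chords}, $U/U_k$ is then nondecreasing and at most one. So
$U(\sigma)/U(\sigma')\le U_k(\sigma)/U_k(\sigma')$ for
$\sigma<\sigma'$, and \eqref{Yint} gives
\begin{equation}\label{gap}
Y_k-Y\ \ge\ \big(Y_k(1)-Y(1)\big)\sqrt{U_k}
+Y(1)\big(\sqrt{U_k}-\sqrt U\big).
\end{equation}
If $k<\bar k$, the right side is at least a positive constant times
$\sqrt\sigma$. Then $Y\le Y_k$ would still hold for a slightly larger
$k$, which is a contradiction. So $k=\bar k$.

We have shown that $\dot U/\dot{\bar U}$ is nondecreasing and that
$Y\le\bar Y$. Since $C=\bar C$, the second statement is \eqref{ratio}.
Rule II now gives $L\ge\bar L$, which proves \eqref{main2}. If
$U\not\equiv\bar U$, convexity gives $U/\bar U<1$ on $[0,1)$. The last
term in \eqref{gap} then makes \eqref{ratio} strict there, and
$L>\bar L$. If $U\equiv\bar U$, then \eqref{tausq} and \eqref{dots}
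show that the two metrics coincide. So RNAdS is the only minimizer.

This does not conflict with \cite{ESam}, where the media are compared
at equal $\mu$. The scalars change the relation between $\mu$ and
$\rho/s^{2/3}$, and it is the latter that has to be held fixed.

\section{Melting in the two phases and at finite coupling}

In this section we study the backgrounds of \cite{FA}, with $J=1$. The
flavor number enters through $n=N_f/N_c=\kappa^2/(g^2R^2)$ \cite{Park}.
The geometry depends on $n$ and $\mu\ge0$ only through
$\hat\mu=\sqrt{2n/3}\,\mu$. With a Gauss--Bonnet coupling $\lambda<1/4$
the plasma is described by \cite{CNOd,FA}
\begin{equation}
\begin{gathered}
ds^2=\frac{R^2}{z^2}\left(-N^2f\,dt^2+d\vec x^{\,2}+\frac{dz^2}{f}\right),\\
f=\frac{2f_k}{1+\Sigma},\qquad \Sigma=\sqrt{1-4\lambda f_k},\qquad
N^2=\frac{1+\sqrt{1-4\lambda}}{2},
\end{gathered}
\end{equation}
with $f_k$ as in \eqref{RN}. The temperature and chemical potential are
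\begin{equation}\label{Tmu}
T=\frac{N(2-k)}{2\pi z_+},\qquad \hat\mu=\frac{N\sqrt k}{z_+}.
\end{equation}
Thus $k$ is an increasing function of $\hat\mu/T$ and does not depend
on $\lambda$. The hadronic phase, which we take at $\lambda=0$, has
$f=1+q^2z^6$, a wall at $z_1=z_{IR}$, and $q\propto\hat\mu$ \cite{Park}.

In both phases \eqref{static}--\eqref{dOmega} apply with $\cB=z^{-2}$
and $\cA=\sqrt f/z^2$. In the plasma \eqref{rdmax} follows as before.
In the hadronic phase $\cA$ decreases to a minimum $c_m>0$, reached at
$z_{IR}$ or at $z^6=2/q^2$, whichever comes first, and $c\ge c_m$. Near
$c_m$ we have $V_b>0$, because either the negative term in
\eqref{static} vanishes or the positive term diverges. So the maximum
of $\Omega/c$ is again a critical point, and \eqref{rdmax} holds.

We can now estimate $r_d$ with trial strings. Take any curve that joins
two quarks at distance $r$, and let $c$ be the minimum of $\cA$ on it.
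By the Cauchy--Schwarz inequality,
\begin{equation}
\sqrt{\cA^2dx^2+\cB^2dz^2}\ \ge\ c\,|dx|+\cB\sqrt{1-c^2/\cA^2}\,|dz| ,
\end{equation}
so the binding energy of the curve is at least $c\,r-\Omega(c)$. If
this energy is negative, then $r<r_d$. Now let two media have the same
$\cB$ and $z_1$. Take the string of zero binding energy at $\bar r_d$
in the barred medium, rescale $x\to x/K$, and use it as a trial curve in
the other medium. This shows that
\begin{equation}\label{trial}
f<K^2\bar f\ \text{ for }0<z<z_1\qquad\Longrightarrow\qquad
r_d>\bar r_d/K .
\end{equation}

In the plasma write $r_d=z_+\,\hat r(k,\lambda)$. At fixed
$0<\zeta<1$,
\begin{equation}
-\partial_k\ln f=\frac{1+\Sigma}{2\Sigma}\;\frac{\zeta^4}{1+\zeta^2-k\zeta^4}.
\end{equation}
Since $0\le f_k\le1-\zeta^4$ and $\lambda<1/4$, we have
$\Sigma\ge\zeta^2$. Also $1+\zeta^2-k\zeta^4\ge(1-k/2)(1+\zeta^2)$.
Therefore
\begin{equation}
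0<-\partial_k\ln f\le\frac{\zeta^2}{2-k}<\frac1{2-k}.
\end{equation}
So $f$ decreases with $k$ while $f/(2-k)$ increases. Clearly $f$ also
increases with $\lambda$. By \eqref{trial}, $\hat r$ strictly increases
with $k$, $\sqrt{2-k}\;\hat r$ strictly decreases with $k$, and
$\hat r$ strictly decreases with $\lambda$. Now \eqref{Tmu} gives
\begin{equation}\label{twoforms}
r_d=\frac{N\,(2-k)\,\hat r}{2\pi T}=\frac{N\sqrt k\;\hat r}{\hat\mu},
\end{equation}
and $N$ decreases with $\lambda$. The first form gives the dependence
on $\hat\mu$ and $\lambda$. The second gives the dependence on $T$ when
$\hat\mu>0$; at $\hat\mu=0$ it is simply $1/T$. We conclude that
\emph{$r_d$ strictly decreases with each of $T$, $\hat\mu$ and
$\lambda$, for all $T>0$, $\hat\mu\ge0$ and $\lambda<1/4$.} At
$\lambda=0$ and $\hat\mu>0$, comparison with $k=0$ also gives
\begin{equation}
\ell_d\,z_+<r_d<\ell_d\sqrt{\frac{z_+}{\pi T}} .
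\end{equation}
If a meson of fixed size melts when $r_d$ falls to that size, then
increasing $\lambda$ lowers its melting temperature. The opposite
inference was drawn in \cite{FA}. Ours agrees with the spectral
functions computed in \cite{ZSZH}.

In the hadronic phase $f$ increases with $q$, so $r_d$ strictly
decreases with $\hat\mu$ by \eqref{trial}. By dimensional analysis
$r_d=q^{-1/3}\,\Xi(qz_{IR}^3)$. Increasing $z_{IR}$ at fixed $q$ lowers
the binding energy of every curve, so $\Xi$ is strictly increasing. In
the plasma, similarly, \eqref{twoforms} shows that $\hat\mu\,r_d$
increases with $\hat\mu$. For $0<\hat\mu_1<\hat\mu_2$ we thus have
\begin{equation}
\begin{aligned}
\frac{\hat\mu_1}{\hat\mu_2}&<\frac{r_d(\hat\mu_2)}{r_d(\hat\mu_1)}<1
&&\text{(plasma, fixed $T$ and $\lambda$)},\\
\left(\frac{\hat\mu_1}{\hat\mu_2}\right)^{1/3}&<\frac{r_d(\hat\mu_2)}{r_d(\hat\mu_1)}<1
&&\text{(hadronic phase, fixed $z_{IR}$)}.
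\end{aligned}
\end{equation}
The right inequalities prove the decrease with $\mu$ and $N_f$ observed
in \cite{FA}. The left ones limit its rate, more tightly in the
hadronic phase.

Finally, consider a moving pair in RNAdS at $\lambda=0$. At fixed
$\sigma$, \eqref{RN} gives $\partial_k\ln\zeta=-(1-\zeta^2)/(2D)$. Using
$\dot U/U=2/(\zeta^4D)$ and $\dot z=(2-k)/(4\pi T\zeta^3D)$, we find at
fixed $\sigma$ and $T$
\begin{equation}
\partial_k\ln\frac{\dot U}{U}=\frac{(2-k)\zeta^2}{D^2},\qquad
\partial_k\ln\dot z=\frac{(2-k)\zeta^2}{D^2}-\frac1{2-k}-\frac{1-\zeta^2}{2D}.
\end{equation}
The first is nonnegative. The second is nonpositive, because
$D\ge2-k$. By Rule I with $K=1$, $L_s(\eta,\theta)$ is a nonincreasing
function of $\hat\mu$ at every velocity and angle.

This gives another form of \eqref{main2}. In section 4 we found
$U\le\bar U$, so \eqref{tausq} implies $T_*\ge\bar T_*$. For RNAdS,
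$T_*/T=(2+2k)/(2-k)$ increases with $k$. The RNAdS brane with the same
$T$ and $T_*$ as our solution therefore has $k\ge\bar k$, and its
lengths are no larger than the barred ones. Hence \eqref{main2} also
holds when the media are compared at equal $T$ and $\mu\rho/s$.

\section{Conclusion}

We have shown that the null energy condition limits how easily a
holographic plasma can melt a heavy meson. The dissociation length, and
the screening distance at any velocity and angle, are at least their
$\mathcal N=4$ values at the temperature $T_*=T+\mu\rho/s$. At zero
density this is the bound conjectured by Ewerz and Schade, and the
entropy density gives an upper bound close to it. With a minimal
Maxwell term, RNAdS is the unique medium with the shortest lengths at
given $T$ and $\rho/s^{2/3}$. For RNAdS, its Gauss--Bonnet extension and
tcAdS, we have proved the monotonic behavior of $r_d$ for all values of
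the parameters.

The general bounds concern classical strings in isotropic branes of
Einstein gravity. The upper bound assumes a constant dilaton, and the
lower bounds can fail if the dilaton factor decreases towards the
horizon. We have not treated the rotating mesons of \cite{FA}, whose
equation of motion lacks the first integrals used here. Whether similar
bounds hold for them remains open.

\appendix
\section{The binding energy in RNAdS}

Here we show that for RNAdS with $0\le k<2$ the function $V_b(c)$ has a
single zero $c_d$ and is positive for $0<c<c_d$. Set $z_+=1$, so that
$\cB=\zeta^{-2}$ and $\cA=\sqrt{f_k}/\zeta^2$. With
$M=(1+k)\zeta^4$ and $w=k\zeta^6$ we have $f_k=1-M+w$ and
$d\cA/d\zeta=-(2-w)/(\zeta^3\sqrt{f_k})$. Changing variables to
$\cA=ct$ in \eqref{static},
\begin{equation}\label{rnu}
r(c)=2\int_1^\infty\frac{\nu(ct)\,dt}{t\sqrt{t^2-1}},\qquad
\nu(\cA)=\frac{\cB}{|d\cA/d\zeta|}=\frac{\zeta^3\cA}{2-w}.
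\end{equation}
The derivative of $\nu$ is
\begin{equation}
h\equiv\frac{d\nu}{d\cA}=\frac{\zeta^3\,\Pi}{(2-w)^3},\qquad
\Pi=3M(2+w)-2-13w-2w^2 .
\end{equation}

We claim that $dh/d\zeta>0$ wherever $h\ge0$. Using
$\zeta\,dM/d\zeta=4M$ and $\zeta\,dw/d\zeta=6w$, one finds
$\zeta\,dh/d\zeta=\zeta^3\,\Gamma/(2-w)^3$, where
\begin{equation}
\Gamma(M,w)=\Pi\left(3+\frac{18w}{2-w}+\frac{8+10w}{2+w}\right)
+\frac{4(1-w)(2-w)^2}{2+w}.
\end{equation}
This proves the claim for $w<1$. For $1\le w<2$ write $w=2\xi^3$, so
that $3/4<\xi<1$. Since $M^3/w^2=(1+k)^3/k^2\ge27/4$, we have
$M\ge3\xi^2$. As $\Gamma$ increases with $M$, it is enough to show that
$\Gamma(3\xi^2,2\xi^3)>0$. This is the value of $\Gamma$ for $k=2$ at
$\zeta^2=\xi$. In that case
\begin{equation}
\Pi=2(1-\xi)^3p,\qquad h=\frac{\xi^{3/2}\,p}{4(1+\xi+\xi^2)^3},\qquad
p=4\xi^3+3\xi^2-3\xi-1 .
\end{equation}
On $[3/4,1]$ we have $0<p\le3$ and $dp/d\xi\ge33/4$. Also
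$3(1+2\xi)<4(1+\xi+\xi^2)$. Hence $h>0$ and
$d\ln h/d\xi>\frac32+\frac{11}4-4>0$, which proves the claim.

Now $h<0$ near $\zeta=0$, and $h=1/(2-k)>0$ at $\zeta=1$. By the claim,
$h$ has exactly one zero in $0<\zeta<1$ and increases beyond it. Let
$\cA_1$ be the value of $\cA$ at this zero. As a function of $\cA$, $h$
is positive and decreasing for $\cA<\cA_1$, and negative for
$\cA>\cA_1$. From \eqref{rnu}, $dr/dc<0$ for $c\ge\cA_1$. For $c<\cA_1$,
\begin{equation}
\frac12\frac{dr}{dc}=\int_1^{\cA_1/c}\frac{h(ct)\,dt}{\sqrt{t^2-1}}
-\int_{\cA_1}^\infty\frac{|h(\cA)|\,d\cA}{\sqrt{\cA^2-c^2}} .
\end{equation}
The first integral decreases with $c$ and the second increases. Since
$r>0$ and $r\to0$ as $c\to0$, the derivative $dr/dc$ is first positive
and then negative, with one change of sign. By \eqref{dOmega}, $V_b$
rises from $V_b(0)=0$ and then strictly decreases. It has a zero, at
the maximum of $\Omega/c$. This zero is therefore unique, and $V_b$ is
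positive before it.

\end{document}
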